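\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp bounds for five-monomial systems]{Positive solutions of five-monomial systems: the sharp bound for every order type of the support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Hilany constructed two real polynomials in two variables, with five monomials in total, that have seven common positive zeros. Wang and Wang then proved that the maximum is eight. We determine the maximum separately for each of the eleven order types of the five exponent vectors. Eight solutions occur for exactly one order type, and for exactly one sign pattern of the minors of the coefficient matrix. For exponent vectors in convex position the maximum is seven. This shows that El Hilany's example is optimal for its order type, and answers a question of Bihan.
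\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $a_1,\ldots,a_5\in\mathbb Z^2$ be distinct points, not all on a line, and let $C_1,\ldots,C_5\in\R^2$. We study the system of two equations
\begin{equation}\label{eq:sys}
C_1x^{a_1}+\cdots+C_5x^{a_5}=0,\qquad x\in(\R_{>0})^2 .
\end{equation}
Its \emph{support} is $\{a_1,\ldots,a_5\}$. We write $M$ for its number of \emph{non-degenerate} positive solutions, that is, those at which the Jacobian matrix is invertible.

Khovanskii~\cite{Kh} bounded the number of such solutions for $n$ equations in $n$ variables with $n+k+1$ monomials in terms of $n$ and $k$ alone. For $k=1$ the sharp bound is $n+1$~\cite{B07}, and the supports that attain it are characterized in~\cite{EHc}. System~\eqref{eq:sys} is the case $n=k=2$. It includes pairs of trinomials, for which the maximum is five~\cite{Haas,LRW}. Li, Rojas and Wang showed moreover that five solutions require the Minkowski sum of the two Newton triangles to be a hexagon.

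For general systems~\eqref{eq:sys}, Bihan and Sottile~\cite{BS} proved $M\le15$, and El Hilany~\cite{EH} used non-transversal tropical intersections to obtain $M=7$. The support of his example is a convex pentagon. Bihan~\cite{B26a,B26b} gave bounds depending on sign data, and deduced that seven is the maximum for the data of that example. His bound remains $15$ on a certain family of systems with convex pentagonal support, and he left open whether a member of this family can have more than seven solutions~\cite[Remark~11.7]{B26a}. Most recently, M.~Wang and J.~Wang~\cite[Theorem~1.4]{WW} proved that the maximum of $M$ over all systems~\eqref{eq:sys} is eight.

We determine how this maximum depends on the \emph{order type} of the support, that is, on the orientations of its triples of points, up to relabelling and reflection. There are eleven order types.

\begin{theorem}\label{th:main}
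For each order type of the support, the maximum of $M$ is given by the following table. The upper bounds also hold for real exponents.
\begin{center}\normalfont\small
\begin{tabular}{rllc}
type & convex hull & position of the remaining points & $\max M$\\ \hline
1 & triangle & both interior, not aligned with a vertex & 8\\
2 & pentagon & & 7\\
3 & quadrilateral & interior, on no diagonal & 7\\
4 & triangle & one on an edge, one interior, not aligned with a vertex & 7\\
5 & quadrilateral & on an edge & 6\\
6 & triangle & on two different edges & 6\\
7 & quadrilateral & on exactly one diagonal & 6\\
8 & triangle & both interior, aligned with a vertex & 6\\
9 & triangle & one on an edge, one interior, aligned with a vertex & 5\\
10 & quadrilateral & on both diagonals & 5\\
11 & triangle & both on the same edge & 3
\end{tabular}
\end{center}
\end{theorem}

This contains the main theorem of~\cite{EH} and the five-monomial theorem of~\cite{WW}, neither of which is used in the proof. The second row answers Bihan's question in the negative. For eight solutions, the signs of the minors of the coefficient matrix are forced as well.

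\begin{theorem}\label{th:eight}
If $M=8$, then the monomials can be numbered so that
\begin{enumerate}
\item $a_2$ and $a_4$ are interior to the triangle $a_1a_3a_5$, and the segments $a_1a_4$ and $a_2a_5$ cross;
\item the ten numbers $(-1)^{i+j}\det(C_i,C_j)$, $i<j$, are non-zero and have the same sign.
\end{enumerate}
\end{theorem}

The maxima in Theorem~\ref{th:main} are taken over all supports of a given type. We do not compute the maximum for each individual support.

The upper bounds start from the Gale dual system and the Khovanskii--Rolle argument of~\cite{BS}. The critical curve of the Gale map is a conic, with a cubic tangent map and five cusps; this structure is also the basis of~\cite{WW}. As in~\cite{B26a}, we use zeros that are forced to lie outside the positive chamber. A parity argument then leaves only two sign patterns for eight solutions. One of them has convex support, and Rolle's theorem does not exclude it. We exclude it by counting \emph{complex} solutions in a slit domain, in the spirit of Petrov's method for Abelian integrals~\cite{Pe}.

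Section~\ref{sec:gale} sets up the Gale map. Sections~\ref{sec:generic} and~\ref{sec:collinear} prove the upper bounds for types 1--3 and 4--11 respectively. Section~\ref{sec:constr} gives the constructions, all of which can be checked by hand.

\section{The Gale map and its critical conic}\label{sec:gale}

We allow real exponents from now on. Invertible affine changes of the exponents preserve $M$, and non-degenerate solutions survive small perturbations of the exponents and coefficients.

In this section and the next, no three points of the support are collinear. To bound $M$ we may therefore assume that all the data are generic. We write $p\wedge q=\det(p,q)$.

\subsection{Gale duality}
Choose $b_1,\ldots,b_5\in\R^2$ such that the affine relations among the $a_i$ are the vectors $(e\wedge b_i)_i$, $e\in\R^2$. The $b_i$ are pairwise independent and $\sum b_i=0$.

Write $C_i=\gamma_i(1,\xi_i)$ with $\xi_1<\cdots<\xi_5$, and put $D(z)=\prod(z-\xi_i)$. The $\xi_i$ cut $\RP^1$ into the intervals $I_k=(\xi_k,\xi_{k+1})$, $1\le k\le4$, and $I_0\ni\infty$. Polynomials in $z$ are regarded as binary forms. Taking linear combinations of the two equations changes the coordinate on $\RP^1$, so we can place $\infty$ where convenient.

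The kernel of the coefficient matrix consists of the vectors $\bigl(\ell(\xi_i)/(\gamma_iD'(\xi_i))\bigr)_i$ with $\deg\ell\le2$. A positive vector $(y_i)$ is proportional to some $(x^{a_i})$ if and only if $\sum b_i\log y_i=0$. Let $\epsilon_i$ be the sign of $\gamma_iD'(\xi_i)$, and define
\[
P=\{[\ell]\in\RP^2:\ \epsilon_i\ell(\xi_i)>0\text{ for all }i\},\qquad F(\ell)=\sum b_i\log|\ell(\xi_i)| .
\]
By Gale duality~\cite[Theorem~2.2]{BS}, $M$ is the number of non-degenerate solutions in $P$ of $F=c$, where $c=\sum b_i\log|\gamma_iD'(\xi_i)|$.

The edges of the convex polygon $P$ lie on the lines $L_i=\{\ell(\xi_i)=0\}$. It is a pentagon exactly when all the $\epsilon_i$ are equal. In that case it consists of the $\ell$ whose two roots are non-real or lie in the same $I_k$.

\subsection{The critical conic}
Consider the pair of cubics
\[
N(z)=D(z)\sum\frac{b_i}{z-\xi_i},\qquad\text{so that}\qquad N(\xi_i)=D'(\xi_i)b_i .
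\]
By genericity, $N$ has no zero in $\CP^1$ and each $b_i\wedge N$ has simple zeros.

For $e\in\R^2\setminus\{0\}$, put $X_e=e\wedge F$. A point $\ell$ is critical for $X_e$ if and only if $(e\wedge b_i)/\ell(\xi_i)=p(\xi_i)/D'(\xi_i)$ for all $i$ and some $p$ of degree at most one. Hence
\begin{equation}\label{eq:crit}
\ell\text{ is critical for }X_e\iff \ell\text{ divides }e\wedge N .
\end{equation}
The critical points of $F$ therefore lie on the conic $\cC$ parametrized by the Bezoutian
\[
\ell_w(z)=\frac{N(w)\wedge N(z)}{w-z},\qquad w\in\RP^1 .
\]
This conic is smooth because the components of $N$ are coprime. The Jacobian of $F$ is a $2$-form with simple poles on five lines, so it vanishes to order one along $\cC$.

Put $m_i(w)=\ell_w(\xi_i)$. We call the real zeros of this quadratic the \emph{poles of index $i$}. Together with $\xi_i$, they are the real zeros of $b_i\wedge N$. In particular, poles of different indices are distinct.

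The derivative of $\Phi(w)=F(\ell_w)=\sum b_i\log|m_i(w)|$ is parallel to $N(w)$. Thus
\begin{equation}\label{eq:Phi}
\Phi'=\frac{R\,N}{m_1\cdots m_5}
\end{equation}
for a quintic $R$. The real zeros of odd order of $R$ are called \emph{cusps}.

\begin{definition}
The \textbf{arcs} are the components of $\{w:\ell_w\in P\}$, and the \textbf{excursions} are the components of the complement in $\RP^1$. On each arc the five numbers $\epsilon_im_i(w)$ have a common sign. The conic is \textbf{one-sided} if this sign is the same for all arcs, and \textbf{two-sided} otherwise.
\end{definition}

If $\cC$ is one-sided, the two poles of an index lie in the same excursion. If it is two-sided, there are exactly two excursions, and each contains one pole of each index.

\subsection{Rolle's theorem}
If there is no arc, the first inequality in~\eqref{eq:rolle} below gives $M\le2$. We assume that there is an arc. Let $\kappa$ be the number of cusps on the arcs, $r$ the number of excursions, and $f$ the number of excursions without cusps. Then
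\begin{equation}\label{eq:f}
\kappa+r\le5+f .
\end{equation}

Let $e$ be parallel to no $b_i$. Denote by $t_e$ the number of critical points of $X_e$ in $P$, and by $v_e$ the number of cyclic sign changes of $e\wedge b_i$ along the edges of $P$. Let $Z_e$ be the number of points of $\cC\cap P$ at which $X_e=e\wedge c$. For generic $c$ we have
\begin{equation}\label{eq:rolle}
M\le Z_e+v_e/2,\qquad Z_e\le\kappa+t_e+r .
\end{equation}
Indeed, the smooth curve $\{X_e=e\wedge c\}\subset P$ has one end at each of the $v_e$ vertices where the sign changes. Consecutive solutions on this curve are separated by a point of $\cC$. This gives the first inequality. The second is Rolle's theorem for $e\wedge\Phi$, using~\eqref{eq:Phi}.

We speak of the \emph{pentagram case} when $P$ is a pentagon and $a_1,\ldots,a_5$ are the consecutive vertices of a convex pentagon. Up to a common factor, $b_i\wedge b_j$ is $(-1)^{i+j}$ times the oriented area of the complementary triangle, for $i<j$. In the pentagram case we can thus orient $\R^2$ so that
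\begin{equation}\label{eq:penta}
(-1)^{i+j}\,b_i\wedge b_j<0\quad(i<j),\qquad\text{and then}\qquad m_j(\xi_i)>0\quad(i\ne j).
\end{equation}

\begin{lemma}\label{l:good}
Outside the pentagram case, $M\le6+f$.
\end{lemma}

\begin{proof}
By~\eqref{eq:f} and~\eqref{eq:rolle}, it suffices to find $e$ with $t_e+v_e/2\le1$.

Suppose that some $a_j$ is interior. Choose $e$ with $e\wedge b_j<0<e\wedge b_i$ for $i\neq j$. Then $X_e$ is strictly concave in the chart $\epsilon_j\ell(\xi_j)=1$. If $L_j$ carries no edge of $P$, then $v_e=0$ and $t_e\le1$. Otherwise $v_e=2$, and $t_e=0$ because $X_e$ is unbounded above.

Suppose now that the support is convex. For each diagonal there is a relation $(e\wedge b_i)_i$ whose sign vector $\sigma$ is negative at its two endpoints and positive elsewhere. If $(\sigma_i\epsilon_i)_i$ has at most two cyclic sign changes, it is the sign vector of $(\ell_0(\xi_i))_i$ for some quadratic $\ell_0$. Then $X_e$ has positive derivative in the direction $\ell_0$ on the cone over $P$, so $t_e=0$. The facets of this cone visible from $\ell_0$ are consecutive, so $v_e\le2$.

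There remains the case where all five vectors $(\sigma_i\epsilon_i)_i$ have four sign changes. Up to sign, they are then the five vectors that are negative exactly on a pair $\{k-1,k+1\}$, with indices modulo $5$. Multiplying the five vectors coordinatewise shows that $\epsilon$ is constant. The diagonals are therefore the pairs $\{k-1,k+1\}$, which is the pentagram case.
\end{proof}

We record one more fact. If $w,w'$ are the poles of index $j$, then $\ell_w$ has roots $\xi_j$ and $w'$. So when $P$ is a pentagon,
\begin{equation}\label{eq:edge}
\#(\cC\cap\partial P\cap L_j)=\#\{\text{poles of index $j$ in the two intervals adjacent to }\xi_j\}.
\end{equation}

\section{First bound: supports in general position}\label{sec:generic}

\begin{proposition}\label{p:generic}
A generic system with $M\ge8$ has $M=8$ and satisfies the conclusions of Theorem~\ref{th:eight}.
\end{proposition}

\subsection{One-sided conics}

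\begin{lemma}\label{l:one}
If $\cC$ is one-sided and $f\ge2$, then $f=2$ and the conclusions of Theorem~\ref{th:eight} hold.
\end{lemma}

\begin{proof}
Place $\infty$ on an arc. Let $E,E'$ be excursions without cusps, and let $J,J'$ be the disjoint sets of indices of their poles.

At a pole $p$ of index $i$, write $N(p)=\tau_pb_i$. Taking residues in~\eqref{eq:Phi} gives $R(p)\tau_p=(m_1\cdots m_5)'(p)$. So the signs of the $\tau_p$ alternate along $E$ and along $E'$. For $i\in J\cup J'$, let $\nu_i$ be the number of poles strictly between the two poles of index $i$, and let $\pi\theta_i$ be the angle through which $N$ turns between them. Then
\begin{enumerate}
\item[(a)] $\theta_i\equiv\nu_i+1\pmod2$;
\item[(b)] for $j\ne i$, the number of zeros of $b_j\wedge N$ between these two poles has the parity of $\theta_i$.
\end{enumerate}

Suppose that $\theta_i$ is odd for some $i\in J$. By (b), $\xi_j\in E$ for all $j\notin J$. For $j\in J'$, (b) now gives $\nu_j\equiv\theta_j(|J'|-1)$, so (a) shows that $\theta_j$ and $|J'|$ are odd. By symmetry, $|J|$ is odd and $\xi_j\in E'$ for all $j\notin J'$. Since $E\cap E'=\emptyset$, we get $|J|+|J'|=5$. This is impossible for two odd numbers.

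Hence all $\theta_i$ are even and all $\nu_i$ are odd. Join two indices when their poles interlace. All degrees in this graph are odd, so $|J|$ and $|J'|$ are even. It follows that $f=2$, and that the poles have indices $i,j,i,j$ along $E$ and $k,l,k,l$ along $E'$. Let $h$ be the fifth index. By (b),
\[
\xi_i,\xi_j\in E,\qquad \xi_k,\xi_l\in E',\qquad \xi_h\notin E\cup E' .
\]
We may assume that $E<\xi_h<E'$.

On $E$, the vector $N$ is never parallel to $b_k$, and it crosses each of the lines $\R b_i$ and $\R b_j$ three times. The only order compatible with interlacing poles is $i,j,j,i,i,j$. Thus $\xi_j<\xi_i$. In the same way $\xi_l<\xi_k$, so
\[
\xi_j<\xi_i<\xi_h<\xi_l<\xi_k .
\]
Outside $E\cup E'$, the vector $N$ is parallel to none of $b_i,b_j,b_k,b_l$. Put $n_g=N(\xi_g)$. Then $n_i,n_j,n_h,n_k,n_l$ lie in an open half-plane, in this angular order. Since the signs of $D'$ alternate, $b_i,b_j,b_h,b_k,b_l$ are positive multiples of
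\[
-n_i,\quad n_j,\quad n_h,\quad n_k,\quad -n_l .
\]

Taking $e$ between $n_i$ and $n_j$ gives a relation in which the sign of $a_l$ differs from the four others. So $a_l$ is interior. Likewise $a_i$ is interior. Taking $e=n_h$ shows that $a_ja_l$ crosses $a_ia_k$. This is conclusion (1), with $(j,i,h,l,k)=(1,\ldots,5)$.

Finally, the numbers $m_g(\xi_h)=m_h(\xi_g)=(n_h\wedge n_g)/(\xi_h-\xi_g)$, $g\ne h$, have the same sign. They give the signs of all five quadratics on the arcs. Hence $\epsilon$ is constant, which is conclusion (2).
\end{proof}

\begin{lemma}\label{l:onepenta}
In the pentagram case, if $\cC$ is one-sided then $M\le7$.
\end{lemma}

\begin{proof}
We first show that some cubic $e\wedge N$ has non-real zeros. Otherwise $N$ turns monotonically through $3\pi$ along $\RP^1$. By~\eqref{eq:penta}, the vectors $N(\xi_1),\ldots,N(\xi_5),-N(\xi_1)$ turn monotonically through $\pi$. So $N$ makes one extra full turn on one interval $I_k$, and none on the others. All ten poles lie in that interval, and the first five have distinct indices. Then $\cC$ is two-sided, a contradiction.

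Choose a generic $e$ such that $e\wedge N$ has a single real zero $w_0$. By~\eqref{eq:crit}, the only critical point of $X=X_e$ is $p=\ell_{w_0}$. Its roots are non-real, so $p\in P$. Near $p$, the function $X$ is a harmonic function of one root, so $p$ is a non-degenerate saddle. Let $Y$ be a second linear coordinate of $F-c$.

Call \emph{laps} the maximal intervals of monotonicity of $X$ on the arcs. Lemma~\ref{l:one} gives $f\le1$, so there are at most $\kappa+r+1\le7$ laps. Their number is even. This is clear if $r=0$. Otherwise it has the parity of the number of ends of arcs at which $X\to+\infty$, and each edge carries an even number of ends by~\eqref{eq:penta} and~\eqref{eq:edge}. So there are at most six laps.

Suppose that $M\ge8$. By~\eqref{eq:rolle}, there are six laps, each of them meets the curve $X=e\wedge c$, and equality holds in Rolle's theorem on this curve. Hence $Y>0$ at its local maxima along the curve, and $Y<0$ at its local minima.

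Parametrize the two laps ending at $p$ by the value $x$ of $X$, and call them $\gamma_\pm(x)$. Say $x>X(p)$ on them. The Jacobian changes sign across $\cC$, and all level curves of $X$ cross a given lap in the same direction. So $Y$, restricted to $X=x$, has a local extremum at $\gamma_\pm(x)$ whose type does not depend on $x$.

For $x$ close to $X(p)$, the level curve is approximately a hyperbola. We can therefore label the laps so that $\gamma_+$ is a minimum, $\gamma_-$ is a maximum, and $Y(\gamma_+)>Y(p)>Y(\gamma_-)$. At $x=e\wedge c$ we have instead $Y(\gamma_+)<0<Y(\gamma_-)$. Hence $F(\gamma_+(x))=F(\gamma_-(x))$ for some $x$.

Thus $\Phi$ traces a closed loop on an interval without cusps. By~\eqref{eq:Phi}, there is a subinterval $[w_1,w_2]$ along which $N$ turns through $\pm\pi$. It contains $w_0$ in its interior. It contains no pole, so it contains every $\xi_i$. Let $w_3$ be the third zero of $N(w_1)\wedge N$. The points $\ell_{w_1},\ell_{w_2}\in P$ have roots $\{w_2,w_3\}$ and $\{w_1,w_3\}$. So $w_1,w_2,w_3$ lie in the same $I_k$, and $I_k$ contains $A=\RP^1\setminus(w_1,w_2)$.

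The quadratics with roots $\{z,w_3\}$, $z\in A$, form a path in $P$ from $\ell_{w_1}$ to $\ell_{w_2}$. On this path $dX/dz=(e\wedge N)/D$ has no zero, so $X>X(p)$ there. The two sectors of $\{X>X(p)\}$ at $p$ are therefore connected within that set. A simple closed curve through $p$ joining them encloses a sector where $X<X(p)$. Then $X$ has a local minimum in $P$, a contradiction.
\end{proof}

\subsection{Two-sided conics}
Put $s_k=b_1+\cdots+b_k$, so that $s_0=s_5=0$.

\begin{lemma}\label{l:two}
Suppose that $\cC$ is two-sided and $M\ge8$. Then we are in the pentagram case. Moreover, after a cyclic renumbering,
\begin{enumerate}
\item along each excursion the indices of the poles are $1,\ldots,5$ or $5,\ldots,1$;
\item for each $j$, the sequence $(b_j\wedge s_k)_{1\le k\le4}$ has two sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a rule of signs for partial sums, similar to that of~\cite{BDF}. Place $\infty$ on an arc. Let $S(x)$ be the sum of the residues $e\wedge b_i$ of $e\wedge\Phi'$ at the poles to the left of $x$. Then $S$ vanishes outside the two excursions. Let $V_e,V'_e$ be its numbers of sign changes on them. On the arcs,
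\[
e\wedge\Phi(w)=\text{const}+\int\frac{S(x)\,dx}{w-x} .
\]
If this function takes the same value at $z_1,\ldots,z_m$, then its divided differences vanish. So $S(x)/\prod(x-z_i)$ is orthogonal to all polynomials of degree at most $m-2$, and has at least $m-1$ sign changes. It has at most $V_e+V'_e+1$. By~\eqref{eq:rolle},
\begin{equation}\label{eq:V}
V_e+V'_e+v_e/2\ge6\qquad\text{for all generic }e .
\end{equation}

Call an index \emph{terminal} if it comes first or last in some excursion. Let $j$ be non-terminal, and put $\alpha_i=b_j\wedge b_i$ for $i\neq j$. For $e$ close to $b_j$ we have $V_e,V'_e\le2$. So $V_e=V'_e=2$ and $v_e=4$, on both sides of $b_j$. This has two consequences.
\begin{itemize}
\item The four lines $L_i$, $i\ne j$, carry edges of $P$, and the signs of the $\alpha_i$ alternate around $P$.
\item The signs of the $\alpha_i$ alternate along each excursion. The first is smaller in modulus than the second, and the last is smaller than the third.
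\end{itemize}
Hence the index $j'$ maximizing $|\alpha_{j'}|$ is non-terminal too. Applying the first point to $j'$ shows that $P$ is a pentagon.

The first and last indices of an excursion are cyclically adjacent once $j$ is deleted, and also once $j'$ is deleted. So they are adjacent. Since $\ell_w$ is quadratic, the indices already passed along an excursion always form a cyclic interval. Each excursion therefore runs through the five indices in cyclic order, in one direction or the other.

Suppose that the two excursions have different pairs of terminal indices. There are at most three terminal indices, so we may take these pairs to be $\{5,1\}$ and $\{1,2\}$. For $e$ on a suitable side of $b_2$ we again have $V_e,V'_e\le2$, hence $V_e=2$. Thus $b_2\wedge b_1$ and $b_2\wedge b_3$ have opposite signs, which means that $m_2(\xi_1)m_2(\xi_3)>0$. By~\eqref{eq:edge}, the conic meets the edge on $L_2$ an even number of times. But the index $2$ is terminal exactly once, a contradiction.

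This proves (1). Now $V_e=V'_e$ is the number of sign changes of $(e\wedge s_k)_k$, and it is at least two by~\eqref{eq:V}. Letting $e$ tend to $b_j$ from a suitable side gives (2). By (2), the relation among any four of the $a_i$ has alternating signs. So $a_1,\ldots,a_5$ are consecutive vertices of a convex pentagon.
\end{proof}

\subsection{Counting complex solutions}
We now show that the situation of Lemma~\ref{l:two} cannot occur.

\begin{proposition}\label{p:six}
Under the conclusions of Lemma~\ref{l:two}, $M\le6$.
\end{proposition}

Place $\infty$ in $I_0$, and choose coordinates with $s_1=(1,0)$ and $s_4=(0,1)$. By Lemma~\ref{l:two}(2), the points $s_2$ and $s_3$ lie in the open second and fourth quadrants respectively. Moreover,
\begin{equation}\label{eq:star}
s_k\wedge s_{k+1}>0\quad(k=1,2,3),\qquad \operatorname{sign}(b_3\wedge s_k)_{0\le k\le5}=(0,+,-,-,+,0),
\end{equation}
and~\eqref{eq:penta} holds.

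The directions of $b_1,\ldots,b_5$ occur in this cyclic order. They cut the circle of unoriented directions into five open intervals $A_k=\{e:(e\wedge b_k)(e\wedge b_{k+1})>0\}$, where $b_0=b_5$. If $e$ is parallel to no $b_j$, then $e\wedge N$ has an odd number of zeros in $I_k$ exactly when $e\in A_k$.

For $1\le k\le4$, let $\Theta_k\supset A_k$ be the interval of directions taken by $N$ on $I_k$. By~\eqref{eq:star}, the direction of $s_k$ belongs to $A_k$ for $k=2,3$, and is an endpoint of $A_k$ for $k=1,4$.

\begin{lemma}\label{l:roots}
If $e\in\Theta_k$ is not parallel to $s_k$, then $e$ is parallel to no $b_j$, and all three zeros of $e\wedge N$ lie in $I_0\cup I_k$. The zeros of $s_k\wedge N$ are real.
\end{lemma}

\begin{proof}
In the interior of an excursion, $\ell_w(\xi_1)\ell_w(\xi_5)<0$, so $\ell_w$ has a root in $I_0$. At a pole of index $2$, $3$ or $4$, this root is the other pole of the same index. So these six poles lie in $I_0$. By~\eqref{eq:edge}, the poles of index $1$ lie in $I_0\cup I_1$, and those of index $5$ lie in $I_0\cup I_4$. This proves the first assertion, and shows that $e\in A_k\cup A_0$.

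If $e\in A_0$, then $e\wedge N$ has a zero in $I_0$ and, by parity, two in $I_k$. Suppose that $e\in A_k$. Between the poles of indices $k$ and $k+1$ of an excursion, $\ell_w$ has a root in $I_0$ and a root in $I_k$. The direction of $N(w)$ therefore stays in $\Theta_k$ while passing from $b_k$ to $b_{k+1}$, so it sweeps out $A_k$. Hence $e\wedge N$ has a zero in $I_0$ and one in $I_k$. By parity, the third is in $I_0$. The last assertion follows by continuity.
\end{proof}

\subsubsection{Walls}
On $\Delta=\CP^1\setminus[\xi_1,\xi_5]$, consider the holomorphic map and the harmonic map
\[
G(z)=\sum b_i\log(z-\xi_i),\qquad H=-\frac1\pi\Im G,
\]
with $G(\infty)=0$. We have $G'=N/D$ and $H(\bar z)=-H(z)$. On the upper side of $I_k$, $H$ equals $s_k$. As $z\to\xi_j$ in the upper half-plane, $H(z)$ accumulates on the segment $S_j$ from $s_{j-1}$ to $s_j$.

For $c\in\R^2$, let $n(c)$ be the number of points $[\ell]\in\CP^2$, counted with multiplicity, that
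\begin{itemize}
\item lie in $P$ and satisfy $F(\ell)=c$, or
\item have roots $u,v\in\Delta$ with $G(u)+G(v)=c$.
\end{itemize}
The two equations agree where both apply. Their solutions are isolated, since no branch of $F$ is constant on its critical conic. Clearly $M\le n(c)$.

For $1\le k\le4$, put $G_k(u)=\sum b_i\log|u-\xi_i|$ on $I_k$. By Lemma~\ref{l:roots}, $b_3\wedge G_k'$ does not vanish. So $G_k$ is a simple curve, going to infinity in the directions $-b_k$ and $-b_{k+1}$. Its \emph{inside} is the side containing the far points of each ray interior to the cone $K_k=\R_{\ge0}(-b_k)+\R_{\ge0}(-b_{k+1})$. As $b_k\wedge b_{k+1}>0$, this is the right-hand side for increasing $u$.

Let $\mathcal V_k=H^{-1}(-s_k)\subset\Delta\setminus\RP^1$. We have $H=\sum_{j=1}^4\omega_js_j$, where the $\omega_j$ are signed harmonic measures and do not vanish off the real line. By Sard's theorem, applied while varying some $s_j$ with $j\ne k$, we may assume that $-s_k$ is a regular value of $H$. Let $\sigma(v)=\pm1$ be the sign of the Jacobian of $H$ at $v\in\mathcal V_k$.

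To locate $\mathcal V_k$, put $g=G\wedge s_k$. By Lemma~\ref{l:roots}, $g$ has only real critical points. We call the components of $\{\Im g=0\}\setminus\RP^1$ the \emph{$k$-threads}, and orient them by increasing $\Re g$. On a thread, $H=ts_k$ for a real function $t$. The set $\mathcal V_k$ is given by $t=-1$, and the Cauchy--Riemann equations give
\begin{equation}\label{eq:sigma}
\sigma(v)=\operatorname{sign}\frac{dt}{d\Re g}(v).
\end{equation}
The ends of the $k$-threads are of three kinds.
\begin{enumerate}
\item[(i)] A critical point of $g$ in $I_0$. There $t\to0$.
\item[(ii)] A critical point of $g$ in $I_k$. There $t\to\pm1$, with $|t|<1$. Indeed, $b_3\wedge G'$ has constant sign on $I_k$. Reading this sign at an endpoint other than $\xi_3$ and using~\eqref{eq:star}, we get $|b_3\wedge H|<|b_3\wedge s_k|$ near $I_k$.
\item[(iii)] A point $\xi_j$ such that the interior of $S_j$ crosses $\R s_k$, say at $t_{jk}s_k$. There are two conjugate ends, with $t\to\pm t_{jk}$. They are initial ends if $b_j\wedge s_k>0$, and final ends otherwise.
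\end{enumerate}
Generically $|t_{jk}|\ne1$, so $\mathcal V_k$ is finite. From the position of the $s_k$, the ends of kind (iii) are as follows:
\begin{equation}\label{eq:ends}
\text{initial for }(j,k)=(3,1),(4,2),(2,3),(3,4);\qquad\text{final for }(j,k)=(4,1),(2,4).
\end{equation}

For $v\in\mathcal V_k$, the \emph{wall} of $v$ is the curve $W_v=G_k(I_k)+\Re G(v)$. Let $\chi_v$ be the indicator function of its inside.

\begin{lemma}\label{l:wall}
Off the walls, the function $n-2\sum_{k}\sum_{v\in\mathcal V_k}\sigma(v)\chi_v$ is constant.
\end{lemma}

\begin{proof}
While $c$ stays bounded, no root of a solution can tend to a point $\xi_j$, because the $b_j$ are pairwise independent. So $n$ can change only when a root $u$ reaches some $I_k$ with $k\ne0$. By conjugation we may suppose that it arrives from above. The other root $v$ then satisfies $H(v)=-s_k$. Thus either $v\in\mathcal V_k$, or $v$ reaches $I_k$ from below.

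In the second case the limit is a point of $P$, near which $F$ continues holomorphically as $G_k(u)+G_k(v)$. Since $b_3\wedge G_k'$ has constant sign, this sum can be real only if $u,v$ are both real or lie in opposite half-planes. In the latter event it equals $G(u)+G(v)$. So the nearby solutions counted by $n$ are exactly those of the holomorphic continuation, and their number does not change.

In the first case $c\in W_v$. Continuing $G$ across $I_k$, we have $du=(dc\wedge G'(v))/(G'(u)\wedge G'(v))$. Hence
\[
\Im du=\frac{(G'(u)\wedge dc)\,(\Re G'(v)\wedge\Im G'(v))}{|G'(u)\wedge G'(v)|^2}.
\]
The second factor in the numerator has sign $-\sigma(v)$. So $\Im u>0$ on the right of the wall if $\sigma(v)=1$, and on the left otherwise. Counting the conjugate solution too, $n$ changes by $2\sigma(v)$ on entering the inside.
\end{proof}

\begin{lemma}\label{l:nest}
If $v,v'\in\mathcal V_k$ lie on the same $k$-thread and $v$ precedes $v'$, then $\chi_{v'}\le\chi_v$.
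\end{lemma}

\begin{proof}
The vector $d=G(v')-G(v)$ is real, and $d\wedge s_k>0$. We claim that $e\wedge d\neq0$ for every $e$ in the interior of $\Theta_k$. To prove this we may conjugate both points, and so assume that they lie in the upper half-plane $\mathbb H$ with $H(v)=H(v')=\pm s_k$.

Put $g_e=e\wedge G$. By Lemma~\ref{l:roots}, $g_e$ has no critical point in $\mathbb H$. Its real critical points are simple, since otherwise some nearby $e$ would give non-real ones. Say that $e$ \emph{links} $v$ and $v'$ if they lie on the same component of a level set of $\Im g_e$ in $\mathbb H$. In that case $e\wedge d\ne0$, because $\Re g_e$ is strictly monotone on the component.

The direction $s_k$ links $v$ and $v'$, and linking is an open condition by the implicit function theorem. It remains to show that it is closed at each interior direction $e$ other than that of $s_k$.

Let $e_m\to e$ be linking directions, with level arcs $B_m$ from $v$ to $v'$. The functions $g_{e_m}$ are uniformly bounded on the $B_m$, and all $e\wedge b_j$ are non-zero. So the $B_m$ stay away from the points $\xi_j$. A subsequence converges to a continuum $B\ni v,v'$ in the corresponding level set of $\Im g_e$ in $\overline{\mathbb H}$. Suppose that $B$ meets $I_j$. Then $e\wedge s_j=e\wedge H(v)\neq0$, so $j\ne0$.
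\begin{itemize}
\item If $j\ne k$, then $g_e$ has no critical point on $I_j$. So $I_j$ is a whole component of the level set, which contradicts $v\in B$.
\item If $j=k$, then $H(v)=s_k$, so $I_k$ lies in the level set for every $e_m$. Near any point of $I_k$, the part of this level set in $\mathbb H$ is then empty, or is a single arc ending at a critical point on $I_k$. The arcs $B_m$ cannot pass there.
\end{itemize}
Hence $B\subset\mathbb H$, and the claim follows.

Every chord of $G_k$ has its direction in the interior of $\Theta_k$. So $W_v$ and $W_{v'}=W_v+d$ are disjoint. Let $\lambda$ be a linear form positive on $K_k\setminus\{0\}$. By the claim, no such form vanishes at $d$. The form $x\mapsto x\wedge s_k$ is a limit of such forms, by~\eqref{eq:star}, so $\lambda(d)>0$. The point of $W_v$ minimizing $\lambda$ is therefore outside $W_{v'}$, and so is all of $W_v$. Hence the inside of $W_{v'}$ is contained in that of $W_v$.
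\end{proof}

\subsubsection{Proof of Proposition~\ref{p:six}}
We may assume that $c$ lies on no wall. We compare it with $c_\infty=(T,T)$ for large $T$, and write $[\,\cdot\,]$ for the truth value of a statement.

By~\eqref{eq:penta}, the vector $(1,1)$ lies in the cone spanned by $-b_i,-b_j$ exactly for $(i,j)=(2,3)$, $(4,5)$ and $(2,5)$. So a solution counted by $n(c_\infty)$ has roots $u,v$ close to $\xi_i,\xi_j$ for one of these pairs.

Fix a closed half-plane for each of $u$ and $v$. In the coordinates $\log(u-\xi_i)$ and $\log(v-\xi_j)$, the map $G(u)+G(v)$ is $C^1$-close to an invertible affine map on a convex set. So there is at most one solution, and it is simple. Taking imaginary parts, it can exist only if $S_i$ meets $S_j$ (opposite half-planes) or $-S_j$ (equal half-planes).

The common endpoints $S_2\cap S_3$ and $S_4\cap S_5$ each give one solution, which lies in $P$. Neither $S_2$ nor $S_4$ meets $-S_5$. Therefore
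\[
n(c_\infty)\le2+2\,[S_2\cap S_5\ne\emptyset]+2\,[S_2\cap(-S_3)\ne\emptyset].
\]

The point $c_\infty$ is outside the walls with $k=1,3$ and inside those with $k=2,4$. By Lemma~\ref{l:nest}, the points of $\mathcal V_k$ on a thread with $\chi_v(c)=1$ form an initial segment. By~\eqref{eq:sigma}, the contribution of the thread to $\sum\sigma(v)(\chi_v(c)-\chi_v(c_\infty))$ is thus at most one. For $k=1,3$, it can be positive only if $t<-1$ near the initial end. For $k=2,4$, it can be positive only if $t<-1$ near the final end. Lemma~\ref{l:wall} and~\eqref{eq:ends} now give
\begin{align*}
n(c)\le2&+2\Bigl([S_2\cap S_5\ne\emptyset]+\bigl[|t_{24}|>1\bigr]\Bigr)\\
&+2\Bigl([S_2\cap(-S_3)\ne\emptyset]+\bigl[|t_{31}|>1\bigr]+\bigl[|t_{23}|>1\bigr]\Bigr).
\end{align*}

The first bracket equals one, since $S_2$ crosses the positive vertical axis either below or above $s_4$.

For the second, let $\lambda$ be the linear form equal to $1$ on $S_2$. Then $\lambda(s_3)<0$. The segment $-S_3$ runs from $-s_2$ to $-s_3$ through the point $p=|t_{31}|s_1$, and $\lambda$ increases along it. The three statements imply respectively
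\[
\lambda(p)\le1\le\lambda(-s_3),\qquad \lambda(p)>1,\qquad \lambda(-s_3)<1 .
\]
These are mutually exclusive. Hence $M\le n(c)\le6$.\qed

\subsubsection*{Proof of Proposition~\ref{p:generic}}
Suppose that $M\ge8$. By Lemma~\ref{l:two} and Proposition~\ref{p:six}, the conic is one-sided. By Lemma~\ref{l:onepenta}, we are not in the pentagram case. Lemma~\ref{l:good} gives $8\le M\le6+f$, and Lemma~\ref{l:one} finishes the proof.\qed

\medskip
This proves the upper bounds for types 1, 2 and 3.

\section{Second bound: supports with three collinear points}\label{sec:collinear}

For type 11, eliminating the monomial off the line leaves a univariate equation with four terms. So $M\le3$ by Descartes' rule.

For types 4--10, choose three collinear points of the support. For type 9, choose the triple containing the interior point. We may assume that the line through the two other points meets the line of the triple; for type 5 this may require a perturbation within the type. After an affine change, the support is
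\[
(e_0,0),\ (e_1,0),\ (e_2,0),\ (0,1),\ (0,\rho),\qquad e_0<e_1<e_2,\quad\rho\ne0,1 .
\]
For generic coefficients the system reads $y=g(x)$, $y^\rho=h(x)$, where $g=\sum g_ix^{e_i}$ and $h=\sum h_ix^{e_i}$. Its solutions correspond to the zeros of
\[
Y=\log|h|-\rho\log|g|\qquad\text{on}\qquad U=\{x>0:g(x)>0,\ h(x)>0\}.
\]

We have $xY'=Q/(gh)$, where $Q=x(gh'-\rho hg')$ involves only the monomials $x^{e_i+e_j}$. The term with $i=j$ has coefficient $(1-\rho)e_ig_ih_i$. Let $q$ be the number of positive zeros of $Q$. By Descartes' rule, $q\le5$, and $q\le4$ if some $e_i$ is zero.

The gap between two consecutive components of $U$ contains an even number of zeros of each of $g$ and $h$. The residues of $Y'$ at these zeros are $-\rho$ and $1$ respectively. So the gap contains a zero of $Q$ unless the signs of these residues alternate. In that exceptional case $\rho>0$, and the gap contains two zeros of each trinomial. It is then the only gap, and $g_0,g_2,h_0,h_2>0$.

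By Rolle's theorem, $M\le q+2$ in the exceptional case, and $M\le q+1$ otherwise. This gives the remaining bounds.
\begin{itemize}
\item Type 4: $M\le q+2\le7$.
\item Type 5: here $e_0e_2>0$. In the exceptional case, the extreme coefficients of $Q$ have the same sign, so $q\le4$. In both cases $M\le6$.
\item Type 6: some $e_i$ is zero, so $M\le6$.
\item Types 7 and 8: $\rho<0$, so $M\le6$.
\item Types 9 and 10: $\rho<0$ and some $e_i$ is zero, so $M\le5$.
\end{itemize}

\subsubsection*{Proof of Theorem~\ref{th:eight}}
By the upper bounds, the support has type 1. Condition (1) determines the numbering up to reversal, and reversal preserves condition (2). By Proposition~\ref{p:generic}, condition (2) holds for every small generic perturbation of the system. Some minor is non-zero, since $M>0$. If another minor vanished, we could perturb it to either sign, a contradiction. So (2) holds for the system itself.\qed

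\section{Constructions}\label{sec:constr}

The exponents below can be taken rational. Translating and scaling them then gives polynomial systems of the same type. The main device is to move an exponent vector slightly off a segment, which creates a solution near the boundary of the quadrant.

\subsection{Types 1, 3, 4, 5 and 6}
Fix $a<1$ close to $1$, and consider
\begin{equation}\label{eq:ex1}
\begin{aligned}
4x^3-9x^2y^{\delta}-5x^{\delta'}y^2+5a&=0,\\
4y^3-5x^2y^{\delta}-9x^{\delta'}y^2+5a&=0 .
\end{aligned}
\end{equation}
For $\delta=\delta'=0$ this system is symmetric, like the examples of~\cite{Haas,WW}. The difference of its equations is
\[
4(x-y)(x^2+xy+y^2-x-y).
\]
On the diagonal we get $4x^3-14x^2+5a=0$, which has two simple positive roots.

Off the diagonal, put $u=x+y$. Then $xy=u^2-u$, and each $u\in(1,4/3)$ gives two positive points. The sum of the equations becomes
\[
(u-1)^2(5-4u)=5(1-a),
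\]
which has two simple roots in $(1,5/4)$. The point $(2/3,2/3)$, where the two factors of the difference meet, is not a solution. So there are six non-degenerate solutions, and they persist for small $\delta,\delta'$.

Now let $\delta>0$ and put $z=y^\delta$. On compact subsets of $\{x>0,\ 0<z<1\}$, system~\eqref{eq:ex1} converges in the $C^1$ topology, as $\delta,\delta'\to0$, to
\[
4x^3-9x^2z+5a=0,\qquad x^2z=a .
\]
This has the non-degenerate solution $x=z=a^{1/3}<1$. Hence~\eqref{eq:ex1} has a further solution, with $y$ close to $0$. By symmetry, it has a further solution with $x$ close to $0$ when $\delta'>0$.

The support is $\{(0,0),(3,0),(0,3),(2,\delta),(\delta',2)\}$, and we obtain:
\[
\begin{array}{l|ccccc}
\text{signs of }(\delta,\delta')&(+,+)&(+,-)&(+,0)&(-,0)&(0,0)\\ \hline
\text{type}&1&3&4&5&6\\
\text{solutions}&8&7&7&6&6
\end{array}
\]

\subsection{Type 2}
The example of~\cite{EH} has this type. Here is a shorter one. Fix $a>1$ close to $1$, and consider
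\[
4x^3+5xy^\delta+9x^\delta y=9a,\qquad 4y^3+9xy^\delta+5x^\delta y=9a .
\]
For $\delta=0$ there is one solution on the diagonal. Off the diagonal we have $xy=u^2-1$, with $u=x+y\in(1,2/\sqrt3)$, and
\[
13u-4u^3=9a .
\]
The left side equals $9$ at $u=1$, has positive derivative there, and is less than $9$ at $2/\sqrt3$. So there are two simple roots, and five non-degenerate solutions in all.

For small $\delta<0$, the support is a convex pentagon. With $z=y^\delta>1$, the limit system is $4x^3+5xz=9a$, $xz=a$. It has the non-degenerate solution $x=a^{1/3}$, $z=a^{2/3}>1$. The resulting solution and its mirror image bring the total to seven.

\subsection{Types 7, 8 and 9}
Consider the system $y=x^\delta g(x)$, $y^{-1}=x^\delta h(x)$. For small $\varepsilon>0$, start from one of the pairs
\begin{align*}
\text{(i)}\quad&g=1-x+\varepsilon x^3,&&h=1+x+5x^3,\\
\text{(ii)}\quad&g=1+x^2-\varepsilon x^3,&&h=1-x^2+\tfrac25x^3 .
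\end{align*}
In both cases $h>0$ for $x>0$, so the solutions correspond to the positive roots of $x^{2\delta}gh=1$. The polynomial $gh-1$ equals respectively
\[
-x^2\bigl(1-(5+\varepsilon)x+(5-\varepsilon)x^2-5\varepsilon x^4\bigr),\qquad
x^3\bigl((\tfrac25-\varepsilon)-x+(\tfrac25+\varepsilon)x^2-\tfrac25\varepsilon x^3\bigr).
\]
Each has three simple positive roots: two close to those for $\varepsilon=0$, and a large one.

By perturbing the two lowest coefficients of $g$, we can give $gh-1$ two arbitrary small terms of lower degree. Choose them so as to create two more simple positive roots near $0$. For $\delta=0$, this gives five solutions with a support of type 9.

After this perturbation, $g(0)h(0)<1$ in case (i) and $g(0)h(0)>1$ in case (ii). Take a small $\delta<0$ in case (i), and a small $\delta>0$ in case (ii). As above, there is a sixth non-degenerate solution, with $x$ close to $0$ and $x^{2\delta}$ close to $1/(g(0)h(0))$. The supports have types 7 and 8 respectively.

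\subsection{Types 10 and 11}
Choose a non-zero function
\[
\varphi=\alpha_{-2}x^{-2}+\alpha_{-1}x^{-1}+\alpha_0+\alpha_1x+\alpha_2x^2-\beta\log x
\]
vanishing at five given positive points. These zeros are simple, because $\varphi'$ has at most four positive zeros. In the notation of Section~\ref{sec:collinear}, take
\[
g=x^{-1}+\varepsilon(\alpha_1+\alpha_2x),\qquad h=x+\varepsilon(\alpha_0x+\alpha_{-1}+\alpha_{-2}x^{-1}),\qquad\rho=-1-\varepsilon\beta .
\]
Then $Y=\varepsilon\varphi+O(\varepsilon^2)$ in the $C^1$ topology on compact subsets of $\R_{>0}$. For small $\varepsilon\ne0$ with $\rho$ rational, this gives five solutions with a support of type 10.

Finally, the system $(x-1)(x-2)(x-3)=y-1=0$ has type 11 and three solutions. This completes the proof of Theorem~\ref{th:main}.\qed

\end{document}
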